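\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title{The Ricci flow on cohomogeneity one domains\\ without the DeTurck trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G/H$ be a connected homogeneous space of a compact Lie group~$G$. We give a short proof of Pulemotov's existence and uniqueness theorem for the $G$-invariant Ricci flow on $[0,1]\times G/H$ with the boundary condition $\II(g(t))=F(t,g_{\partial M}(t))$. Our unknowns are the metric on the orbits and the unit normal multiplied by the volume of the orbit. The first obeys a strictly parabolic equation, and the second obeys an ordinary differential equation. One contraction then gives both existence and uniqueness, with no change of gauge. The argument also removes the original hypothesis on the isotropy representation of~$G/H$.
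\end{abstract}

\section{Introduction}

Few boundary conditions are known to make the Ricci flow well-posed. This paper concerns one of them, which prescribes the second fundamental form of the boundary in the presence of a large symmetry group. We first recall the earlier work and then explain our approach.

Let $M$ be a compact manifold with boundary, and let $\hat g$ be a Riemannian metric on it. We look for metrics $g(t)$ such that
\begin{align}
\frac{\partial}{\partial t}g(t)&=-2\Ric(g(t)),\label{RF}\\
\II(g(t))&=F(t,g_{\partial M}(t)),\label{BC}\\
g(0)&=\hat g.\label{IC}
\end{align}
Here, $g_{\partial M}(t)$ and $\II(g(t))$ are the first and second fundamental forms of $\partial M$, and $F$ is a given map. The umbilic case, in which $F$ is multiplication by a constant, goes back to Shen~\cite{YS96}. Pulemotov~\cite{AP10} constructed solutions to~\eqref{RF} with prescribed mean curvature. Gianniotis~\cite{PG12} obtained existence and uniqueness by prescribing the mean curvature together with the conformal class of~$g_{\partial M}(t)$. More recently, Chow~\cite{TC20} studied flows whose boundary instantly becomes totally geodesic, and Jouttij\"arvi~\cite{RJ24} considered boundary conditions of variational origin.

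The main theorem of Pulemotov's paper~\cite[Theorem~2.2]{AP14} deals with $M=[0,1]\times G/H$. It asserts the short-time existence and the uniqueness of $G$-invariant solutions to~\eqref{RF}--\eqref{IC}, provided that the irreducible summands of the isotropy representation of $G/H$ are pairwise inequivalent. The only proof we know of is the original one. It shows that invariant solutions stay diagonal and expresses their Ricci curvature through structure constants. It then passes to a DeTurck system with an extra boundary condition, which is solved by a theorem on quasilinear systems in Sobolev spaces adapted from~\cite{AP10,PW91}. After improving the regularity, one integrates a vector field to return to the Ricci flow. Uniqueness requires a second nonlinear parabolic problem, of harmonic map type.

We show that these steps can be replaced by one fixed-point argument. Let $v$ be the unit normal to the orbits multiplied by their volume. Under~\eqref{RF}, the time derivative of $v$ only involves the normal components of the Einstein tensor. By the Gauss and Codazzi equations, these contain no second derivatives across the orbits. Thus $v$ satisfies an ordinary differential equation, while the metric on the orbits satisfies a strictly parabolic equation for which~\eqref{BC} is a Neumann condition. We solve this system directly. The only result on parabolic equations that we quote is the Schauder theorem for one linear equation on an interval, which~\cite{AP14} uses as well. Since nothing is diagonalized, we need no assumption on the isotropy representation.

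Two of the ideas have precedents. Alexakis, Chen and Fournodavlos~\cite{ACF13}, studying singular solitons, found a change of unknowns that turns the spherically symmetric Ricci flow into a parabolic equation coupled to an ordinary one. Lemma~\ref{lem_red} extends their device to all invariant metrics on~$M$. To prove smoothness in the interior, we use Angenent's parameter trick~\cite{SA90} with the truncated translations of Escher, Pr\"uss and Simonett~\cite{EPS03}. The results of~\cite{AP14} on Perelman's $\mathcal F$-functional are a separate matter, and we do not revisit them.

\section{Existence and uniqueness for a short time}

Let $G$ be a compact Lie group, and let $H$ be a closed subgroup such that $G/H$ is connected and has dimension at least~2. Set
\begin{align*}
M=[0,1]\times G/H,\qquad M_0=(0,1)\times G/H.
\end{align*}
The group $G$ acts on the second factor, and $r$ denotes the coordinate on the first. Subscripts $r$ and $t$ indicate partial derivatives.

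\subsection{The theorem}

Fix a smooth $G$-invariant metric $\hat g$ on $M$ and a smooth map
\begin{align*}
F:[0,\infty)\times S^2T^*\partial M\to S^2T^*\partial M.
\end{align*}
We assume that each $F(t,\cdot)$ preserves the fibers and carries $G$-invariant sections to $G$-invariant sections. The form $\II$ is taken with respect to the outward normal, so that it is positive on the boundary of a Euclidean ball.

\begin{theorem}\label{thm_main}
Assume that $\II(\hat g)=F(0,\hat g_{\partial M})$. Then there are $T>0$ and a family of $G$-invariant Riemannian metrics $g(t)$, $t\in[0,T)$, with the following properties:
\begin{enumerate}
\item The family is of class $C^1$ on $M\times[0,T)$ and smooth on $M_0\times[0,T)$.
\item It satisfies~\eqref{RF} on $M_0\times(0,T)$, \eqref{BC} on $\partial M\times(0,T)$ and~\eqref{IC} on~$M$.
\end{enumerate}
Moreover, for any $T>0$, two families of $G$-invariant metrics that are smooth on $M\times[0,T)$ and have property~2 must coincide.
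\end{theorem}

\begin{remark}
Property~1 implies the regularity asserted in~\cite[Theorem~2.2]{AP14}, so Theorem~\ref{thm_main} contains that result. The proof actually gives uniqueness in a H\"older class that includes the solution we construct; see Lemma~\ref{lem_sys}.
\end{remark}

\subsection{Two lemmas}

Our first lemma rewrites the problem in new unknowns. Let $E$ be the space of $G$-invariant symmetric $(0,2)$-tensor fields on $G/H$, and let $N$ be the space of $G$-invariant vector fields on $G/H$. An invariant field is determined by its value at one point. Hence $E$ and $N$ are finite-dimensional, and the restrictions of $F$ to the components $\{j\}\times G/H$ of $\partial M$ define smooth maps
\begin{align*}
F_j:[0,\infty)\times E\to E,\qquad j=0,1.
\end{align*}
For positive-definite $u\in E$, write $J(u)$ for the volume of $(G/H,u)$.

Consider a $G$-invariant metric $g$ on $M$. Let $u(r)\in E$ be the metric it induces on $\{r\}\times G/H$, and let $\nu$ be the unit normal to the orbits with $dr(\nu)>0$. Put
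\begin{align*}
v=J(u)\nu=b(r)\partial_r+Y(r),\qquad b(r)>0,\quad Y(r)\in N.
\end{align*}
We identify $v$ with $(b,Y)$. The pair $z=(u,v)$ is then a function of $r$ with values in the open set
\begin{align*}
U=\{(u,b,Y)\in E\times\mathbb R\times N\,|\,u>0,\ b>0\}.
\end{align*}
Conversely, each $z:[0,1]\to U$ comes from exactly one invariant metric, namely
\begin{align*}
g(X+s\partial_r,X+s\partial_r)=u\Big(X-\frac sbY,X-\frac sbY\Big)+\frac{s^2J(u)^2}{b^2},
\end{align*}
where $X\in T(G/H)$ and $s\in\mathbb R$. At each $r$, this correspondence is a diffeomorphism of finite-dimensional manifolds. In particular, $g$ and $z$ have the same regularity. For an $E$-valued function $k$ of $r$, define
\begin{align*}
Dk=\frac{bk_r+\mathcal L_Yk}{J(u)},
\end{align*}
where $\mathcal L$ is the Lie derivative on $G/H$. This is the Lie derivative of $k$ along $\nu$, restricted to the orbits. Consequently, $K=\frac12Du$ is the second fundamental form of the orbits with respect to~$\nu$.

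\begin{lemma}\label{lem_red}
Let $g(t)$ be a family of $G$-invariant metrics that is $C^1$ on $M\times[0,T)$ and smooth on $M_0\times(0,T)$. Equation~\eqref{RF} is equivalent to the system
\begin{equation}\label{geo_sys}
\begin{aligned}
u_t&=D(Du)+2(\tr K)K-4K^2-2\Ric(u),\\
v_t&=\big((\tr K)^2-|K|^2-R(u)\big)v+2J(u)(\Div K)^\sharp.
\end{aligned}
\end{equation}
Condition~\eqref{BC} is equivalent to
\begin{align}\label{geo_BC}
K(j,t)=(-1)^{j+1}F_j(t,u(j,t)),\qquad j=0,1.
\end{align}
Here, $R$ is the scalar curvature. The trace, norm, square, divergence and index raising $\sharp$ are those of $(G/H,u)$.
\end{lemma}

\begin{proof}
The outward normal at $r=j$ is $(-1)^{j+1}\nu$, which gives~\eqref{geo_BC}. At a fixed time, $dr(\nu)$ depends only on $r$, so the local flow of $\nu$ takes orbits to orbits. Near an interior orbit, this flow puts $g$ in the form $ds^2+u(s)$ and turns $D$ into $\partial_s$. For such a metric, the contracted Gauss, Codazzi and Riccati equations give
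\begin{align*}
\Ric(g)^\top&=\Ric(u)-DK+2K^2-(\tr K)K,\\
\Ric(g)(\nu,\cdot)^\top&=\Div K-d\tr K,\\
2\Ric(g)(\nu,\nu)-R(g)&=(\tr K)^2-|K|^2-R(u);
\end{align*}
see, e.g., \cite[Proposition~4.1]{BGM05}. The symbol $\top$ means restriction to the orbit. The term $d\tr K$ vanishes because $\tr K$ is constant on each orbit.

Suppose $g_t=-2\Ric(g)$. The first identity yields the equation for $u$. Differentiating the volume, and the relations $g(\nu,\nu)=1$ and $g(\nu,X)=0$ for $X\in T(G/H)$, we find
\begin{align*}
J(u)_t&=\big(\Ric(g)(\nu,\nu)-R(g)\big)J(u),\\
\nu_t&=\Ric(g)(\nu,\nu)\,\nu+2\big(\Ric(g)(\nu,\cdot)^\top\big)^\sharp.
\end{align*}
The other two identities now yield the equation for $v=J(u)\nu$. This computation shows that the differential of the map $g\mapsto z$ sends $-2\Ric(g)$ to the right-hand side of~\eqref{geo_sys}. The differential is injective, so~\eqref{geo_sys} also implies~\eqref{RF}.
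\end{proof}

All the operations on $G/H$ that occur in~\eqref{geo_sys} are smooth maps between open subsets of finite-dimensional spaces. Note that $K$ is a function of $z$ and $u_r$ alone, and that~\eqref{geo_BC} can be solved for $u_r$ since $b>0$. Therefore, our problem has the form
\begin{equation}\label{sys}
\begin{gathered}
u_t=a(z)u_{rr}+A(z,u_r,v_r),\qquad v_t=P(z,u_r),\\
u_r(j,t)=B_j(t,z(j,t)),\quad j=0,1,\qquad z(\cdot,0)=\hat z,
\end{gathered}
\end{equation}
with $a=b^2/J(u)^2$. The functions $a$, $A$, $P$ and $B_j$ are smooth for $z\in U$, $t\ge0$ and all values of the other arguments, and $a$ is positive. Our second lemma will use nothing else about them.

We need some standard H\"older norms. For a vector-valued function $f$ on $[0,1]\times[0,T]$, set
\begin{gather*}
[f]_\theta=\sup\frac{|f(r,t)-f(r,t')|}{|t-t'|^\theta},\qquad \|f\|_*=\sup|f|+[f]_{3/4},\\
\|f\|=\sup|f|+[f]_{1/4}+\sup\frac{|f(r,t)-f(r',t)|}{|r-r'|^{1/2}},\\
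\|f\|_2=\|f\|+\|f_r\|+\|f_t\|+\|f_{rr}\|+[f_r]_{3/4}.
\end{gather*}
Functions of one of the variables are regarded as constant in the other. Let $X_T$ be the Banach space of pairs $z=(u,v)$ with finite norm
\begin{align*}
\|z\|_X=\|u\|_2+\|v\|+\|v_r\|+\|v_t\|.
\end{align*}
The following three facts hold for $T\le1$.

\begin{enumerate}
\item[(a)] \emph{If $f(\cdot,0)=0$, then}
\begin{align*}
\|f\|+\|f\|_*\le4T^{1/4}\|f_t\|,\qquad \|f\|\le2T^{1/4}\big([f]_{3/4}+\|f_r\|\big).
\end{align*}
The first inequality follows from $f=\int_0^tf_t$. For the second, add up the bounds $\sup|f|\le T^{3/4}[f]_{3/4}$, $[f]_{1/4}\le T^{1/2}[f]_{3/4}$ and $\sup|f_r|\le T^{1/4}[f_r]_{1/4}$.

\item[(b)] \emph{Let $\varphi(t,y)$ be smooth on $[0,1]\times\mathbb R^m$. In each of the norms $\|\cdot\|$ and $\|\cdot\|_*$, the substitution $f\mapsto\varphi(t,f)$ is a smooth map. It is bounded and Lipschitz on every ball, with constants independent of~$T$.}

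Indeed, boundedness follows from the mean value theorem. Apply it to the derivatives of $\varphi$ in Taylor's formula with integral remainder. As both norms are submultiplicative, we obtain the Lipschitz bound and see that $\varphi(t,f+e)-\varphi(t,f)-\varphi_y(t,f)e$ is quadratically small in~$e$. The derivative is thus given by another substitution, and smoothness follows by induction.

\item[(c)] \emph{Let $a_0\in C^1[0,1]$ be positive. Suppose $\|f\|$, $\|\beta_j\|_*$ and $\|\hat w\|_2$ are finite and $\hat w_r(j)=\beta_j(0)$ for $j=0,1$. Then the linear problem
\begin{align*}
w_t=a_0(r)w_{rr}+f,\qquad w_r(j,t)=\beta_j(t),\qquad w(\cdot,0)=\hat w
\end{align*}
has exactly one solution with $\|w\|_2<\infty$, and
\begin{align*}
\|w\|_2\le C\big(\|f\|+\|\beta_0\|_*+\|\beta_1\|_*+\|\hat w\|_2\big),
\end{align*}
where $C$ depends only on $a_0$.}

This is the classical Schauder theorem~\cite[Chapter~IV, Theorem~5.3]{LSU68} with exponent $\frac12$, which we apply to each component. The constant for $T=1$ works for all $T\le1$, because $f$ and $\beta_j$ can be continued past $T$ by their final values without changing their norms.
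\end{enumerate}

By a solution to~\eqref{sys} in $X_T$, we mean one that takes values in~$U$.

\begin{lemma}\label{lem_sys}
Assume $\hat z=(\hat u,\hat v):[0,1]\to U$ satisfies $\|\hat z\|_X<\infty$ and $\hat u_r(j)=B_j(0,\hat z(j))$ for $j=0,1$. For every $T>0$, problem~\eqref{sys} has at most one solution in $X_T$. For some $T>0$, the following statements hold:
\begin{enumerate}
\item There is a solution $z\in X_T$.
\item Suppose $\hat z_\lambda(r)$ is smooth in $(\lambda,r)$ and equals $\hat z(r)$ when $\lambda=0$ or $r$ is near $\{0,1\}$. Then, for $\lambda$ near~$0$, the problem with initial value $\hat z_\lambda$ has a solution $z_\lambda\in X_T$, and $\lambda\mapsto z_\lambda$ is a smooth curve in~$X_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply $a$, $A$, $P$ and $B_j$ by a cut-off function of $z$ equal to~1 on an open neighborhood $U'\subset U$ of $\hat z([0,1])$, so that they are defined for all~$z$. This is harmless, as the fixed points below will take values in $U'$.

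Let $T\le1$. Consider the closed affine subspace $\mathcal A\subset X_T$ given by $z(j,0)=\hat z(j)$ and $u_r(j,0)=\hat u_r(j)$ for $j=0,1$. For $z\in\mathcal A$, write $p=(z,u_r)$. We define $\Phi(z)=(\tilde u,\tilde v)$ in two steps. First, set
\begin{align*}
\tilde v=v(\cdot,0)+\int_0^tP(p),\qquad\text{so that}\qquad \tilde v_t=P(p),\quad \tilde v_{rt}=P'(p)p_r.
\end{align*}
Second, use~(c) to solve
\begin{gather*}
\tilde u_t=a(\hat z)\tilde u_{rr}+f,\qquad \tilde u_r(j,t)=\beta_j(t),\qquad \tilde u(\cdot,0)=u(\cdot,0),\\
f=(a(z)-a(\hat z))u_{rr}+A(p,\tilde v_r),\qquad \beta_j(t)=B_j(t,z(j,t)).
\end{gather*}
It is important that $f$ contains $\tilde v_r$ rather than $v_r$. The map $\Phi:\mathcal A\to\mathcal A$ is composed of bounded linear maps and substitutions, so it is smooth. It preserves initial values. Its fixed points are precisely the elements of $\mathcal A$ that satisfy the equations and the boundary conditions in~\eqref{sys}.

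Let $\rho_0$ be the larger of $\|\hat z\|_X$ and $\|\Phi(\hat z)\|_X$ for $T=1$. By restriction, $\rho_0$ bounds these two norms for all $T\le1$. Take any $\rho>\rho_0$ and put
\begin{align*}
\mathcal B=\{z\in X_T\,|\,z(\cdot,0)=\hat z,\ \|z\|_X\le\rho\}.
\end{align*}
We claim that $\Phi$ is a contraction of $\mathcal B$ when $T$ is small.

Given $z_1,z_2\in\mathcal B$, let $\delta$ denote the difference between the values of a quantity at $z_1$ and at $z_2$, and set $\epsilon=T^{1/4}\|\delta z\|_X$. The letter $c$ will stand for constants that may depend on $\rho$ but not on $T$, $z_1$ or $z_2$. Applying the first inequality in~(a) to $\delta z$ and the second to $\delta u_r$, we get
\begin{align}\label{est_p}
\|\delta p\|+\|\delta z\|_*\le c\epsilon.
\end{align}
By~(b), we have $\|\delta\tilde v_t\|\le c\epsilon$ and $\|\delta\tilde v_{rt}\|\le c\|\delta z\|_X$. Hence, by~(a),
\begin{align}\label{est_v}
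\|\delta\tilde v\|+\|\delta\tilde v_r\|+\|\delta\tilde v_t\|\le c\epsilon.
\end{align}
The case $z_2=\hat z$ of these estimates shows that $\|a(z)-a(\hat z)\|\le cT^{1/4}$ and $\|\tilde v_r\|\le c$ on $\mathcal B$. Therefore, (b), \eqref{est_p} and~\eqref{est_v} imply
\begin{align*}
\|\delta f\|&\le\|a(z_1)-a(\hat z)\|\,\|\delta u_{rr}\|+\|\delta a(z)\|\,\|(u_2)_{rr}\|+c\big(\|\delta p\|+\|\delta\tilde v_r\|\big)\le c\epsilon,\\
\|\delta\beta_j\|_*&\le c\|\delta z\|_*\le c\epsilon.
\end{align*}
Now~(c) gives $\|\delta\tilde u\|_2\le c\epsilon$. Together with~\eqref{est_v}, this means
\begin{align*}
\|\Phi(z_1)-\Phi(z_2)\|_X\le cT^{1/4}\|z_1-z_2\|_X.
\end{align*}
In particular, $\|\Phi(z)\|_X\le\rho_0+2\rho cT^{1/4}$ on $\mathcal B$. Choose $T$ so small that this bound is less than $\rho$, that $cT^{1/4}\le\frac12$, and that the elements of $\mathcal B$ take values in $U'$. The last requirement can be met since $|z-\hat z|\le\rho T$ on $\mathcal B$. The claim follows. Thus $\Phi$ has exactly one fixed point $z$ in $\mathcal B$, and $\|z\|_X<\rho$. This proves statement~1.

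Let $X_T^0\subset X_T$ consist of the functions vanishing at $t=0$. Because $\|z\|_X<\rho$, the derivative $\Phi'(z)$ maps $X_T^0$ to itself with norm at most~$\frac12$. The implicit function theorem therefore applies to the equation
\begin{align*}
w=\Phi(\hat z_\lambda+w)-\hat z_\lambda,\qquad w\in X_T^0,
\end{align*}
at $\lambda=0$, $w=z-\hat z$. It produces a smooth curve of fixed points $z_\lambda=\hat z_\lambda+w_\lambda$, which take values in $U'$ for small~$\lambda$. This proves statement~2.

Finally, consider two solutions in $X_T$, with $T$ arbitrary. Choose $\rho$ larger than $\rho_0$ and both their norms. On a short time interval, they are fixed points of $\Phi$ in $\mathcal B$, so they agree there. Let $[0,t_0]$ be the largest interval on which they agree. If $t_0<T$, their common value at $t_0$ satisfies the hypotheses of the lemma with $B_j(t_0+\cdot,\cdot)$ in place of $B_j$. They then agree beyond $t_0$, which is impossible. Hence $t_0=T$.
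\end{proof}

\subsection{The proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $\hat z$ correspond to $\hat g$. It is smooth, and the assumption on $\II(\hat g)$ says that $\hat u_r(j)=B_j(0,\hat z(j))$. Thus Lemma~\ref{lem_sys} applies.

By Lemma~\ref{lem_red} and continuity, an invariant solution to~\eqref{RF}--\eqref{IC} that is smooth on $M\times[0,T)$ gives a solution to~\eqref{sys} in $X_S$ for every $S<T$. The uniqueness assertion follows.

For existence, take $T$ and $z\in X_T$ from Lemma~\ref{lem_sys}. The corresponding invariant metrics $g(t)$ form a $C^1$ family on $M\times[0,T]$. In view of Lemma~\ref{lem_red}, it only remains to show that $z$ is smooth on $(0,1)\times[0,T]$.

Fix $r_0\in(0,1)$ and a function $\chi\in C_c^\infty(0,1)$ equal to~1 near $r_0$. For small $\lambda$, the map $\psi_\lambda(r)=r+\lambda\chi(r)$ is a diffeomorphism of $[0,1]$ equal to the identity near the endpoints. Pulling back the metric replaces $z=(u,b,Y)$ with
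\begin{align*}
\psi_\lambda^*z=\Big(u\circ\psi_\lambda,\ \frac{b\circ\psi_\lambda}{\psi_\lambda'},\ Y\circ\psi_\lambda\Big)\in X_T.
\end{align*}
This is again a solution to~\eqref{geo_sys}--\eqref{geo_BC}. Indeed, the operator $D$ associated with $\psi_\lambda^*z$ sends $k\circ\psi_\lambda$ to $(Dk)\circ\psi_\lambda$, and the $\partial_r$-component of the equation for $v$ prescribes $b_t/b$, which is unaffected by the factor $1/\psi_\lambda'$.

Apply statement~2 of Lemma~\ref{lem_sys} to $\hat z_\lambda=\psi_\lambda^*\hat z$. By uniqueness for this initial value, $z_\lambda=\psi_\lambda^*z$. Consequently,
\begin{align*}
\lambda\mapsto z_\lambda(r_0,\cdot)=z(r_0+\lambda,\cdot)
\end{align*}
is a smooth curve in $C[0,T]$ near $\lambda=0$. As $r_0$ was arbitrary, all the derivatives $\partial_r^kz$ exist and are continuous on $(0,1)\times[0,T]$.

The equations in~\eqref{sys} have the form $z_t=\Psi(z,z_r,z_{rr})$ with $\Psi$ smooth, so
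\begin{align*}
\partial_r^kz=\partial_r^k\hat z+\int_0^t\partial_r^k\big(\Psi(z,z_r,z_{rr})\big),\qquad k\ge0.
\end{align*}
If all the functions $\partial_r^kz$ are of class $C^l$ on $(0,1)\times[0,T]$, this formula shows that they are all of class $C^{l+1}$. By induction, $z$ is smooth there.
\end{proof}

\begin{remark}
Let us indicate what the unknown $v$ accomplishes for the diagonal metrics of~\cite{AP14}. Such a metric has radial part $h^2\,dr\otimes dr$ and scales the $k$th isotropy summand, of dimension $d_k$, by $f_k^2$. The obstacle to a direct argument is that $(\log h)_t$ contains the second derivatives $\sum_kd_kf_{krr}/(h^2f_k)$. The same expression occurs in $\sum_kd_k(\log f_k)_t$. It therefore cancels in the evolution of $v$, which in this case is a constant multiple of $h^{-1}\prod_kf_k^{d_k}\,\partial_r$.
\end{remark}

\end{document}
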